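\documentclass[12pt,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Rcr}{R^{\mathrm{cr}}}
\newcommand{\Dcr}{\mathrm{Def}^{\mathrm{cr}}}
\newcommand{\Art}{\mathrm{Art}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fil}{Fil}
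\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spf}{Spf}

\begin{document}

\title[Crystalline deformation rings of local systems]{On the singularities of crystalline deformation rings of local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kisin proved that the crystalline deformation rings of a $p$-adic field have regular generic fiber. We decide whether this remains true for crystalline local systems with absolutely irreducible reduction. It does on every smooth proper scheme over a $p$-adic ring of integers, with no restriction on the rank, the weights or the ramification, and we compute the dimension. It fails on the formal torus of every positive dimension. From dimension five on, the deformation spaces of the torus satisfy Murphy's law up to retraction.
\end{abstract}

\maketitle

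\tableofcontents

\section{Introduction} \label{sec:intro}

Let $p$ be a prime and $K$ a finite extension of $\Qp$. Modularity lifting theorems depend on the geometry of the spaces of crystalline deformations of a mod $p$ representation of $G_K$. Two facts about these spaces are basic. The deformations that are crystalline with Hodge--Tate weights in a given interval form a closed subscheme of the universal deformation space (\cite{liu}, \cite{kisin-pst}). Moreover, the generic fiber of this subscheme is regular, and its dimension is determined by the Hodge filtration (\cite[Thm.~3.3.8]{kisin-pst}).

The first fact is known over a higher dimensional base. Let $\mathfrak{X}$ be a connected smooth $p$-adic formal $\cO_K$-scheme, and let $G_X$ be the profinite fundamental group of its generic fiber $X$. Fix an integer $r > 0$ and a finite extension $E/\Qp$ with residue field $\mathbf{F}$. For an absolutely irreducible $\mathbf{F}$-representation $\overline{V}$ of $G_X$, Moon (\cite{moon}) constructed a quotient $\Rcr$ of the universal deformation ring which classifies the deformations that are crystalline with weights in $[0,r]$. The construction rests on his theorem that a limit of torsion crystalline local systems of bounded weights is crystalline. We ask whether the second fact extends as well.

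\begin{ques} \label{ques:smooth}
Is the generic fiber of $\Rcr$ formally smooth?
\end{ques}

To our knowledge, no general answer was known when $\dim X > 0$. The argument for a point does not carry over. There, every infinitesimal deformation of a filtered $\varphi$-module lifts. In positive dimension a lift must also respect a connection and Griffiths transversality, and these conditions produce obstruction groups. The answer turns out to depend on whether $\mathfrak{X}$ is proper.

\begin{thm}[Thm.~\ref{thm:proper}] \label{thm:intro-proper}
Suppose that $\mathfrak{X}$ is the completion of a smooth proper $\cO_K$-scheme with geometrically connected fibers, and let $\Delta \subset G_X$ be the geometric fundamental group. Then $\Rcr[p^{-1}]$ is a regular Noetherian ring. Its dimension at a closed point $x$, with residue field $E_x$ and representation $V_x$, is
\[
1+\dim_{E_x} D_{\dR}(\cC_x)/\Fil^0 D_{\dR}(\cC_x), \qquad \cC_x \coloneqq \End_{E_x[\Delta]}(V_x).
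\]
\end{thm}

\noindent For $\mathfrak{X} = \Spf \cO_K$ we have $\cC_x = \End(V_x)$, and this is Kisin's formula. When $\mathfrak{X}$ is affine, $\Rcr$ is usually not Noetherian. We then describe its generic fiber near a point $x$ by the functor $\Dcr_{V_x}$ of crystalline deformations of $V_x$ to Artinian rings (Lemma~\ref{lem:points}).

\begin{thm}[Thm.~\ref{thm:torus}] \label{thm:intro-torus}
Let $\mathfrak{X} = \Spf \Zp\langle T_1^{\pm 1}, \ldots, T_d^{\pm 1}\rangle$ with $d \geq 1$. In each of the following cases, after enlarging $E$, there is a crystalline $E$-representation $V$ of $G_X$ with nonnegative weights and absolutely irreducible reduction which has the stated property.
\begin{enumerate}
\item $V$ has rank $3$ and weights $0,1,2$, and $\Dcr_V$ is not formally smooth.
\item Given $1 \leq e \leq d$ and an $E$-point $y$ of a Hilbert scheme $H$ of $\mathbf{P}^{e-1}_E$, the formal completion of $H$ at $y$ is a retract of $\Dcr_V$.
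\end{enumerate}
\end{thm}

\noindent By \cite[Thm.~1.1]{vakil}, every singularity of finite type over $\mathbf{Z}$ occurs, up to smooth equivalence, on a Hilbert scheme of $\mathbf{P}^4$. So for $d \geq 5$, all such singularities in characteristic zero occur as retracts of crystalline deformation spaces, again up to smooth equivalence. In the terminology of \cite{jelisiejew}, Murphy's law holds up to retraction.

\begin{rem}
Irreducibility is also needed in Theorem~\ref{thm:intro-proper}, whereas Kisin's theorem holds for all framed deformation rings (Remark~\ref{rem:reducible}). Both theorems concern the generic fiber only, and we prove nothing about the special fiber of $\Rcr$.
\end{rem}

\noindent \textbf{Strategy of the proof.} For Theorem~\ref{thm:intro-proper}, the main point is that $\cH = H^1(\Delta, \End V)$ has no $G_K$-invariants when $V$ is irreducible and crystalline. Since the isocrystal of $V$ need not be pure, weights alone do not give this. We regard $\cH$ as a bimodule over $\cC = \End_\Delta(V)$. Weights force an invariant class to be nilpotent in the tensor algebra of $\cH$ over $\cC$, and irreducibility then forces it to vanish. It follows that deformations of $V$ come from twists of the $G_K$-algebra $\cC$, and these can be lifted using filtered $\varphi$-modules.

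The use of weights to rigidify arithmetic local systems is familiar for $\ell$-adic coefficients (\cite{deligne-weil2}, \cite{litt}). The closest $p$-adic result known to us is the finiteness theorem of Krishnamoorthy--Yang--Zuo over unramified fields (\cite{kyz}), which also relies on Abe's work \cite{abe}. Our Lemma~\ref{lem:summand} adapts the determinant argument of \cite[\S 4.2]{deligne-hodge2}.

For Theorem~\ref{thm:intro-torus}, we keep the isocrystal constant and move the Hodge filtration along the flows of commuting nilpotent operators. Small motions remain admissible. This is a form of the openness of the admissible locus (\cite{hartl}, \cite{kedlaya-liu}), and we prove the version we need directly. The Kodaira--Spencer map recovers the operators and supplies the retraction. The passage from Hilbert schemes to finite graded modules is as in \cite{erman}.\\

\noindent \textbf{Outline.} Section~\ref{sec:functors} relates $\Rcr$ to deformation functors in characteristic zero. Section~\ref{sec:weights} contains the vanishing theorem, and Section~\ref{sec:proper} deduces Theorem~\ref{thm:intro-proper} from it. In Section~\ref{sec:filtration} we construct local systems on the torus with a prescribed Hodge filtration. They are used in Section~\ref{sec:torus} to prove Theorem~\ref{thm:intro-torus}.\\

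\noindent \textbf{Notation and convention.} Throughout, $K/\Qp$ is finite with residue field $k = \mathbf{F}_q$, and $K_0 = W(k)[p^{-1}]$. Representations are continuous and of finite rank. A $\Qp$-representation of $G_X$ is \textit{crystalline} if the corresponding local system is crystalline in the sense of \cite{dlms} and \cite{guo-reinecke}. On the torus this is the notion of \cite{brinon}, by \cite[App.~A]{dlms}. These representations are stable under subquotients, direct sums, tensor products and duals, and they include the pullbacks of crystalline representations of $G_K$. A representation over a finite $\Qp$-algebra is crystalline if it is so over $\Qp$.

The functors $D_{\cris}$ and $D_{\dR}$ are covariant, and the Hodge--Tate weight $a$ corresponds to $\gr^{-a}D_{\dR}$. We write $\Art_E$ for the category of finite local $E$-algebras $B$ with residue field $E$, and $\m = \m_B$ for the maximal ideal.

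\section{Crystalline deformation functors} \label{sec:functors}

Let $R^{\mathrm{univ}}$ be the universal deformation $\cO_E$-algebra of $\overline{V}$ (\cite{smit-lenstra}). It is profinite, and it is Noetherian if $G_X$ is topologically finitely generated. We use only the following property of $\Rcr$.

\begin{thm}[{\cite[Thm.~6.3]{moon}}] \label{thm:moon}
There is a quotient $\Rcr$ of $R^{\mathrm{univ}}$ by a closed ideal with the following property. A continuous $\cO_E$-algebra map from $R^{\mathrm{univ}}$ to a finite flat $\cO_E$-algebra $A$ factors through $\Rcr$ exactly when the resulting representation over $A[p^{-1}]$ is crystalline with weights in $[0,r]$.
\end{thm}

Let $V$ be a crystalline $E$-representation of $G_X$. A \textit{deformation} of $V$ to $B \in \Art_E$ is a free $B$-representation $V_B$ together with an isomorphism $V_B/\m V_B \cong V$. Let $\Dcr_V(B)$ be the set of isomorphism classes of crystalline deformations. The functor $\Dcr_V$ is \textit{formally smooth} if it takes surjections to surjections. The next lemma is standard in the Noetherian case (cf.~\cite[\S 2.3]{kisin-moduli}).

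\begin{lem} \label{lem:points}
Let $E'/E$ be finite, and let $x\colon \Rcr \rightarrow E'$ be a continuous $\cO_E$-algebra map with representation $V_x$. For $B \in \Art_{E'}$, the continuous $\cO_E$-algebra maps $\Rcr \rightarrow B$ lifting $x$ are in natural bijection with $\Dcr_{V_x}(B)$.
\end{lem}

\begin{proof}
Consider the subrings $A = x(\Rcr) \oplus \mathfrak{n}$ of $B = E' \oplus \m$, where $\mathfrak{n} \subset \m$ is a finitely generated $\cO_{E'}$-submodule closed under multiplication. They are finite flat local $\cO_E$-algebras with residue field $\mathbf{F}$. As $\m$ is nilpotent, each compact subset of $x(\Rcr)\oplus \m$ lies in one of them.

Choose a basis of $V_x$ coming from the universal representation, and lift it to any given deformation. The matrix entries of the deformation then lie in some $A$. So do the entries of an isomorphism between two deformations, and the image of a continuous lift of $x$ to $R^{\mathrm{univ}} \rightarrow B$. Hence deformations of $V_x$ correspond bijectively to such lifts. A crystalline deformation is an iterated extension of $V_x$, so it has weights in $[0,r]$. Now apply Theorem~\ref{thm:moon}.
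\end{proof}

\begin{lem} \label{lem:coefficients}
Let $\Psi$ be an exact $\Qp$-linear functor from crystalline representations to $\Qp$-vector spaces, and let $V_B$ be a free crystalline $B$-representation. Then $\Psi(V_B)$ is flat over $B$, and its formation commutes with base change in $\Art_E$.
\end{lem}

\begin{proof}
For a finite $B$-module $Q$, a presentation of $Q$ gives $\Psi(V_B\otimes_B Q) = \Psi(V_B)\otimes_B Q$. The left side is exact in $Q$.
\end{proof}

\section{Weights of $F$-isocrystals} \label{sec:weights}

In this section and the next, $\mathfrak{X}$ is as in Theorem~\ref{thm:intro-proper}, and $Y$ denotes its special fiber. We have an exact sequence $1 \rightarrow \Delta \rightarrow G_X \rightarrow G_K \rightarrow 1$, and $H^i(\Delta, V) = H^i(X_{\overline{K}}, V)$ for $i = 0,1$.

\begin{thm}[{\cite[Thm.~5.6]{faltings}}, \cite{guo-reinecke}] \label{thm:comparison}
There is an exact tensor functor $V \mapsto \cE$ from crystalline $\Qp$-representations of $G_X$ to $F$-isocrystals on $Y$, with natural isomorphisms
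\[
H^i(X_{\overline{K}}, V)\otimes_{\Qp} B_{\cris} \cong H^i_{\cris}(Y, \cE)\otimes_{K_0} B_{\cris}.
\]
They respect $G_K$, Frobenius, cup products, and restriction to points of $\mathfrak{X}(\cO_K)$.
\end{thm}

We extend the coefficients of $F$-isocrystals from $K_0$ to $\overline{K} \subset B_{\dR}$, and use the $q$-power Frobenius $\Phi$, which is $\overline{K}$-linear. Fix an isomorphism $\iota\colon \overline{K} \cong \mathbf{C}$. Weights are taken with respect to $\iota$ and are real numbers. Since $Y$ is proper, $F$-isocrystals on $Y$ are overconvergent, and the following facts apply.

\begin{thm} \label{thm:weights}
Let $\cF$ be an $F$-isocrystal on $Y$ with coefficients in $\overline{K}$.
\begin{enumerate}
\item If $\cF$ is irreducible, it is pure \textup{(\cite{abe}, \cite{abe-esnault}; see also \cite{kedlaya-companions})}.
\item If $\cF$ is pure of weight $a$, then $H^i_{\cris}(Y,\cF)$ is pure of weight $a+i$ \textup{(\cite{kedlaya-weil2} and Poincar\'e duality)}.
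\item If $\cF$ has rank one, a positive tensor power of $\cF$ is trivial as an isocrystal.
\end{enumerate}
\end{thm}

\noindent For (3), a constant twist of $\cF$ is unit-root, so it comes from a character of $\pi_1(Y)$ by \cite{crew}. This character has finite order on $\pi_1(Y_{\overline{k}})$ by \cite{katz-lang}.

In the next two lemmas, we assume that there is a point $z \in \mathfrak{X}(\cO_K)$ and use it as base point. We let $V$ be a crystalline $\Qp$-representation with $V|_\Delta$ semisimple, and $\cE$ its $F$-isocrystal with coefficients extended to $\overline{K}$.

\begin{lem} \label{lem:summand}
Every sub-$F$-isocrystal $\cF \subset \cE$ is a direct summand of the underlying isocrystal.
\end{lem}

\begin{proof}
Let $s$ be the rank of $\cF$, and put
\[
W \coloneqq \cF_z\otimes_{\overline{K}} B_{\dR} \subset \cE_z\otimes_{\overline{K}} B_{\dR} = V\otimes_{\Qp} B_{\dR}.
\]
Let $\Delta$ act $B_{\dR}$-linearly on the right side. By Theorem~\ref{thm:weights}(3), for some $m>0$ the line $(\wedge^s\cF)^{\otimes m} \subset (\wedge^s\cE)^{\otimes m}$ is spanned by a horizontal section. By Theorem~\ref{thm:comparison} for $i=0$, the line $(\wedge^s W)^{\otimes m}$ is therefore fixed by $\Delta$. Hence $W$ is $\Delta$-stable.

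Semisimplicity is preserved by extension of scalars in characteristic zero. So there is a projector onto $W$ in
\[
\End_\Delta(V)\otimes_{\Qp} B_{\dR} = H^0_{\cris}(Y, \End \cE)\otimes_{\overline{K}} B_{\dR}.
\]
To be a projector onto $W$ means to have image in $W$ and to be the identity on $W$. These are affine linear conditions defined over $\overline{K}$, so they have a solution in $H^0_{\cris}(Y,\End\cE)$. The fiber functor at $z$ is exact and faithful, so this solution is a projector onto $\cF$.
\end{proof}

\begin{lem} \label{lem:pure-sum}
We have $\cE = \bigoplus_{a \in \mathbf{R}} \cE_a$ as $F$-isocrystals, with $\cE_a$ pure of weight $a$.
\end{lem}

\begin{proof}
We prove this for all nonzero sub-$F$-isocrystals $\cF \subset \cE$ by induction on the rank. Let $\cF' \subset \cF$ be a maximal proper subobject. Then $\mathcal{Q} = \cF/\cF'$ is irreducible, hence pure of some weight $a$. By induction $\cF' = \cF'_a \oplus \cF''$, where $\cF''$ is a sum of pure objects of weights different from $a$.

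By Lemma~\ref{lem:summand}, there is a horizontal section $\sigma\colon \mathcal{Q} \rightarrow \cF$. The difference $\Phi(\sigma)-\sigma$ is a horizontal map $\mathcal{Q} \rightarrow \cF'$. The space of horizontal maps $\mathcal{Q} \rightarrow \cF''$ has nonzero weights, so $\Phi-1$ is invertible on it. We may thus modify $\sigma$ so that $\Phi(\sigma)-\sigma$ lands in $\cF'_a$. Then $\sigma(\mathcal{Q})+\cF'_a$ is $\Phi$-stable, pure of weight $a$, and complementary to $\cF''$.
\end{proof}

\begin{prop} \label{prop:vanishing}
Let $V$ be an irreducible crystalline $E$-representation of $G_X$, and put $\ad V = \End_E(V)$. Then $H^1(\Delta, \ad V)^{G_K} = 0$.
\end{prop}

\begin{proof}
As a $\Qp$-representation, $V$ is the sum of the $E$-translates of an irreducible subrepresentation, so it is isotypic. Also $\End_E(V)$ is a direct summand of $\End_{\Qp}(V)$. Hence we may assume $E = \Qp$.

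The socle of $V|_\Delta$ is $G_X$-stable, so $V|_\Delta$ is semisimple. Thus $\cC \coloneqq \End_\Delta(V)$ is a semisimple algebra. The space $\cH \coloneqq H^1(\Delta,\ad V)$ is a $\cC$-bimodule, and $G_K$ acts compatibly on $\cC$ and $\cH$. Suppose that $c \in \cH^{G_K}$ is nonzero, and consider
\[
c^{\otimes n} \in \cH^{\otimes n} \coloneqq \cH\otimes_{\cC}\cdots\otimes_{\cC}\cH.
\]

We first show that $c^{\otimes n} \neq 0$ for all $n$. The left ideal $I = \{u \in \cC \mid uc = 0\}$ is $G_K$-stable, and $I = \cC \pi$ for an idempotent $\pi \neq 1$. The subspace $\ker \pi = \{v \in V \mid Iv=0\}$ is nonzero and $G_X$-stable. So it equals $V$, and $I=0$. Hence $u \mapsto uc$ is an injection $\cC \rightarrow \cH$ of left $\cC$-modules. As $\cC$ is semisimple, it stays injective after tensoring with $\cH^{\otimes n}$. That is, $h \mapsto h\otimes c$ is injective on $\cH^{\otimes n}$, and the claim follows by induction.

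We now show that $c^{\otimes n} = 0$ for $n = \dim V$. This step uses only that $V|_\Delta$ is semisimple. So we may replace $K$ by a finite unramified extension and assume that $\mathfrak{X}(\cO_K) \neq \emptyset$. Let $\pi_a \in \cC\otimes_{\Qp} B_{\dR}$ be the projector onto the summand $\cE_a$ of Lemma~\ref{lem:pure-sum}. Under Theorem~\ref{thm:comparison}, the invariant class $c$ becomes a Frobenius-fixed element of $H^1_{\cris}(Y,\End\cE)$. Therefore $\pi_b c \pi_a$ is a $\Phi$-fixed element of $H^1_{\cris}(Y, \cE_a^\vee\otimes\cE_b)$, which is pure of weight $b-a+1$. It vanishes unless $b=a-1$. Inserting $1 = \sum_a \pi_a$ between the factors gives
\[
c^{\otimes n} = \sum_a \pi_{a-n}c\,\pi_{a-n+1}\otimes\cdots\otimes \pi_{a-1}c\,\pi_a \quad \text{in } \cH^{\otimes n}\otimes_{\Qp} B_{\dR}.
\]
At most $n$ of the projectors are nonzero, so every term vanishes. This is a contradiction.
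\end{proof}

\section{Proof of main theorem} \label{sec:proper}

Let $(V,\rho)$ be a crystalline $E$-representation of $G_X$ such that
\begin{equation} \label{eq:rigid}
H^1(\Delta,\ad V)^{G_K} = 0.
\end{equation}
Put $\cC = \End_{E[\Delta]}(V)$. It is a crystalline representation of $G_K$ by Theorem~\ref{thm:comparison}. Unadorned tensor products in this section are over $E$.

\begin{lem} \label{lem:constant}
Every deformation of $V$ to $B \in \Art_E$ restricts to the trivial deformation of $V|_\Delta$.
\end{lem}

\begin{proof}
Let $J \subset \m$ be a nonzero ideal with $\m J=0$. By induction on the length of $B$, we may realize the deformation as a representation $\rho_B$ on $V\otimes B$ with
\[
\rho_B(\delta) = (1+c(\delta))\rho(\delta) \quad (\delta \in \Delta),
\]
where $c\colon \Delta \rightarrow \ad V\otimes J$ is a cocycle. Let $g \in G_X$. The element $\rho_B(g)\rho(g)^{-1}$ is congruent to $1$ modulo $\m$, and it commutes with $\rho(\Delta)$ modulo $J$. So it equals $(1+v)u$ with $u \in 1+\cC\otimes\m$ and $v \in \ad V\otimes J$. The element $u$ commutes with $\rho(\Delta)$ and with $\ad V\otimes J$. Conjugating $\rho_B(\delta)$ by $\rho_B(g)$ gives
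\[
c(g\delta g^{-1}) = g\cdot c(\delta)+v-(g\delta g^{-1})\cdot v.
\]
Thus the class of $c$ is $G_K$-invariant. It is zero by (\ref{eq:rigid}), so a change of basis makes $c = 0$.
\end{proof}

By a \textit{twist of $\cC$ over $B$} we mean a free right $\cC\otimes B$-module $\cP$ of rank one, with a compatible $B$-linear action of $G_K$ and an equivariant isomorphism of modules $\cP/\m\cP \cong \cC$. By Lemma~\ref{lem:constant}, the constructions
\[
\cP = \Hom_{E[\Delta]}(V,V_B), \qquad V_B = \cP\otimes_{\cC} V
\]
are inverse equivalences between deformations and twists, compatible with base change. If $V_B$ is crystalline, so is $\cP$, by Theorem~\ref{thm:comparison}. If $\cP$ is crystalline, so is $V_B$, as a quotient of $\cP\otimes V$.

\begin{prop} \label{prop:smooth}
The functor $\Dcr_V$ is formally smooth, and its tangent space is $H^1_f(G_K,\cC)$.
\end{prop}

\begin{proof}
Let $B' \rightarrow B$ be a surjection in $\Art_E$, and let $\cP$ be a crystalline twist over $B$. Put $\mathsf{C} = D_{\cris}(\cC)$ and $\mathsf{P} = D_{\cris}(\cP)$, and denote their scalar extensions from $K_0$ to $K$ by a subscript. Then $\mathsf{C}$ is an algebra in filtered $\varphi$-modules. The right $\mathsf{C}\otimes B$-module $\mathsf{P}$ is an iterated extension of $\dim_E B$ copies of $\mathsf{C}$, and $\mathsf{P}/\m\mathsf{P} = \mathsf{C}$.

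By Nakayama's lemma and a dimension count, a lift of $1 \in \mathsf{C}$ identifies $\mathsf{P}$ with $\mathsf{C}\otimes B$. The Frobenius becomes $u \mapsto f\varphi(u)$ for some $f \in 1+\mathsf{C}\otimes\m$. The map $\mathsf{P}_K \rightarrow \mathsf{C}_K$ is strict, so $\Fil^0\mathsf{P}_K$ contains an element $h \in 1+\mathsf{C}_K\otimes\m$. Then
\[
\Fil^i\mathsf{P}_K = h\cdot(\Fil^i\mathsf{C}_K\otimes B),
\]
because the left side contains the right side and both have the same dimension.

Lift $f$ and $h$ to elements $f'$ and $h'$ over $B'$. The same formulas define a filtered $\varphi$-module $\mathsf{P}' = \mathsf{C}\otimes B'$ lifting $\mathsf{P}$. Right multiplication by $\mathsf{C}$ and the action of $B'$ are morphisms of filtered $\varphi$-modules. A composition series of $B'$ exhibits $\mathsf{P}'$ as an iterated extension of copies of $\mathsf{C}$, so $\mathsf{P}'$ is weakly admissible. By \cite{colmez-fontaine}, $\mathsf{P}' = D_{\cris}(\cP')$ for a crystalline representation $\cP'$. It is a right $\cC\otimes B'$-module with $\cP'\otimes_{B'}B = \cP$. By Nakayama's lemma and a dimension count it is free of rank one. This proves formal smoothness.

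Twists over $E[\epsilon]/(\epsilon^2)$ are classified by $H^1(G_K,\cC)$. The class of $\cP$ is that of the extension $0 \rightarrow \cC \rightarrow \cP_1 \rightarrow E \rightarrow 0$, where $\cP_1 \subset \cP$ is the preimage of $E \subset \cC$.\ Since $\cP$ is a quotient of $\cP_1\otimes\cC$, it is crystalline exactly when $\cP_1$ is. This is the condition defining $H^1_f$.
\end{proof}

We can now prove the first of our two results.

\begin{thm} \label{thm:proper}
Let $\mathfrak{X}$ be the completion of a smooth proper $\cO_K$-scheme with geometrically connected fibers. For every absolutely irreducible crystalline $E$-representation $V$ of $G_X$, the functor $\Dcr_V$ is formally smooth, with tangent space of dimension
\[
1+\dim_E D_{\dR}(\cC)/\Fil^0 D_{\dR}(\cC), \qquad \cC = \End_{E[\Delta]}(V).
\]
In particular, $\Rcr[p^{-1}]$ is regular, with the dimensions stated in Theorem~\ref{thm:intro-proper}.
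\end{thm}

\begin{proof}
Proposition~\ref{prop:vanishing} gives (\ref{eq:rigid}), so Proposition~\ref{prop:smooth} applies. By \cite[Cor.~3.8.4]{bloch-kato},
\[
\dim_E H^1_f(G_K,\cC) = \dim_E \cC^{G_K}+\dim_E D_{\dR}(\cC)/\Fil^0 D_{\dR}(\cC),
\]
and $\cC^{G_K} = E$ by Schur's lemma.

Both $\Delta$ and $G_K$ are topologically finitely generated, so $\Rcr$ is a complete Noetherian local ring. Let $x$ be a closed point of $\Rcr[p^{-1}]$. Then $E_x/E$ is finite, and $V_x$ is absolutely irreducible because $\overline{V}$ is. By Lemma~\ref{lem:points}, the completed local ring at $x$ pro-represents $\Dcr_{V_x}$. It is therefore a power series ring over $E_x$ of the stated dimension.
\end{proof}

\begin{rem} \label{rem:reducible}
The first assertion fails for reducible $V$. Let $\mathfrak{X}$ be an elliptic curve with rational Tate module $W$, and let $V = W\oplus\Qp$, pulled back from $G_K$. Let $\kappa \in H^1(G_X,W)$ be the Kummer class of the universal point. It is crystalline, since it comes from a $p$-divisible group over $\mathfrak{X}$. Let $\psi\colon G_K \rightarrow \Qp$ be a nonzero unramified homomorphism. Then $\left(\begin{smallmatrix} 0 & \kappa\\ 0 & \psi\end{smallmatrix}\right)$ is a crystalline first order deformation of $V$. The obstruction to extending it to second order has the component $\kappa\cup\psi$. Its image in $H^1(G_K,H^1(\Delta,W)) = H^1(G_K,\End W)$ is $\pm\psi\cdot\mathrm{id}$, which has nonzero trace.
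\end{rem}

\section{Variations of the Hodge filtration} \label{sec:filtration}

From now on $K = \Qp$, $R = \Zp\langle T_1^{\pm1},\ldots,T_d^{\pm1}\rangle$ and $\mathfrak{X} = \Spf R$. We use the Frobenius lift $\varphi(T_i) = T_i^p$. Let $\overline{R}$ be the integral closure of $R$ in a universal cover of $R[p^{-1}]$.

We recall some facts from \cite[Ch.~5, 6]{brinon}. Write $\BB_{\cris}^+ = A_{\cris}(\overline{R})[p^{-1}]$, $\BB_{\cris}$, $\BB_{\dR}^+$ and $\BB_{\dR}$ for the horizontal period rings, and $\cO\BB_{\dR}$ for the de Rham period ring with connection. Let $t$ be Fontaine's period, and put
\[
\BB_e = \BB_{\cris}^{\varphi=1}, \qquad U_j = (\BB_{\cris}^+)^{\varphi=p^j}.
\]
For a Laurent monomial $f$ in the $T_i$, let $[f]$ be the Teichm\"uller lift of a fixed compatible system of $p$-power roots of $f$. Then $[f]-f \in \Fil^1\cO\BB_{\dR}$, and $\sigma[f]-[f] \in t\BB_{\dR}^+$ for $\sigma \in G_X$.

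We have $\BB_e\cap\BB_{\dR}^+ = \Qp$, and for $j \geq 1$ the sequence
\begin{equation} \label{eq:fundamental}
0 \rightarrow \Qp \rightarrow t^{-j}U_j \rightarrow t^{-j}\BB_{\dR}^+/\BB_{\dR}^+ \rightarrow 0
\end{equation}
is an exact sequence of $\Qp$-Banach spaces. We recall why it is exact on the right. For $j=1$, one uses logarithms of Teichm\"uller lifts. In general, choose $u \in U_1$ congruent to $1$ modulo $t$. Then $u^{j-1}U_1+tU_{j-1} \subset U_j$ surjects onto $\BB_{\dR}^+/t^j$ by induction.

For a crystalline representation $V$ of $G_X$, we write $D(V) = D_{\cris}(V) = D_{\dR}(V)$. By \cite[Ch.~8]{brinon}, it is a finite projective $R[p^{-1}]$-module with an integrable connection, a horizontal Frobenius, and a filtration satisfying Griffiths transversality. The functors $\gr^i D$ are exact and take projective values.

Let $V_0$ be a crystalline $E$-representation of $G_{\Qp}$ of dimension $n$, with weights in $[0,r]$ and absolutely irreducible reduction. Choose a grading of $D_0 = D_{\cris}(V_0)$ which splits the filtration:
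\[
D_0 = \bigoplus_{a=0}^r M_a, \qquad \Fil^{-a}D_0 = M_0\oplus\cdots\oplus M_a.
\]
Fix Laurent monomials $f_1,\ldots,f_e$.

\begin{prop} \label{prop:construction}
There is a neighborhood $\mathcal{W}$ of $0$ in $\End_E(D_0)^e$ with the following property. Let $B \in \Art_E$, and let $N = (N_1,\ldots,N_e)$ be commuting $B$-linear endomorphisms of degree one of $D_0\otimes_E B$ whose reduction $\overline{N}$ modulo $\m$ lies in $\mathcal{W}$. Then there is a free crystalline $B$-representation $V_N$ of $G_X$ such that:
\begin{enumerate}
\item $D(V_N) = D_0\otimes_E B\otimes_{\Qp} R[p^{-1}]$, with the constant connection and the Frobenius induced from $D_0$;
\item the filtration is the image of the constant one under $g = \exp(\sum_j f_jN_j)$;
\item $V_N$ is compatible with base change in $B$, and equals $V_0\otimes_E B$ for $N=0$;
\item $V_{\overline{N}}$ has the same residual representation as $V_0$.
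\end{enumerate}
\end{prop}

\begin{proof}
Inside $V_0\otimes_{\Qp}\BB_{\dR} = D_0\otimes_{\Qp}\BB_{\dR}$, consider the lattices
\[
\Lambda = D_0\otimes_{\Qp}\BB_{\dR}^+, \qquad \Lambda_0 = V_0\otimes_{\Qp}\BB_{\dR}^+ = \bigoplus_a M_a\otimes_{\Qp} t^a\BB_{\dR}^+.
\]
We have $t^r\Lambda \subset \Lambda_0 \subset \Lambda$. Put
\[
\cU = (V_0\otimes_{\Qp} t^{-r}U_r)\cap\Lambda.
\]
This is the preimage of the closed subspace $\Lambda/\Lambda_0$ of $t^{-r}\Lambda_0/\Lambda_0$, so it is a Banach representation of $G_X$. The ring $A_{\cris}(\overline{R})$ and a stable lattice in $V_0$ give it a $G_X$-stable unit ball $\cU^\circ$. By (\ref{eq:fundamental}), the projection $\psi_0\colon \cU \rightarrow \Lambda/\Lambda_0$ is surjective with kernel $V_0$. As $E$ is discretely valued, it has a continuous $E$-linear section $s$, which we fix.

We indicate scalar extension from $E$ to $B$ by a subscript. Let $\gamma = \exp(\sum_j [f_j]N_j)$, a unipotent automorphism of $\Lambda_B$, and define
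\[
\psi_N\colon \cU_B \rightarrow (\Lambda/\Lambda_0)_B, \quad v \mapsto \gamma^{-1}v, \qquad V_N \coloneqq \ker\psi_N = \cU_B\cap\gamma\Lambda_{0,B}.
\]
The operators $tN_j$ preserve $\Lambda_{0,B}$. Since the $N_j$ commute,
\[
\gamma^{-1}\sigma(\gamma) = \exp\Bigl(\sum_j(\sigma[f_j]-[f_j])N_j\Bigr) \qquad (\sigma \in G_X)
\]
is an automorphism of $\Lambda_{0,B}$. Hence $V_N$ is $G_X$-stable.

The map $\psi_N-\psi_0$ is a polynomial without constant term in the entries of $N$. Its coefficients are bounded operators, since they factor through the Banach space $\Lambda/t^r\Lambda$. Put $\beta_N = 1+s(\psi_N-\psi_0)$, so that $\psi_N = \psi_0\beta_N$. Choose $\mathcal{W}$ so small that $(\beta_{\overline{N}}-1)\cU^\circ \subset p\,\cU^\circ$. Then $\beta_{\overline{N}}$ is invertible, and so is $\beta_N$ because $\m$ is nilpotent. Therefore
\[
V_N = \beta_N^{-1}(V_{0,B}).
\]
This shows that $V_N$ is free, and it proves (3). The saturated lattices $V_{\overline{N}}\cap\cU^\circ$ and $V_0\cap\cU^\circ$ have the same image in $\cU^\circ/p\,\cU^\circ$, which proves (4).

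Let $\alpha$ be the $n\times n$ matrix over $B\otimes_{\Qp}\BB_e$ which expresses the image under $\beta_N^{-1}$ of a basis of $V_0$ in terms of that basis. The matrix $\gamma^{-1}\alpha$ has entries in $B\otimes_{\Qp}\BB_{\dR}^+$, and $\det\gamma = 1$. So
\[
\det\alpha \in B\otimes_{\Qp}(\BB_e\cap\BB_{\dR}^+) = B.
\]
Let $\overline{\alpha}$ be the reduction of $\alpha$ modulo $\m$. As $\overline{N} \rightarrow 0$, the matrix $t^r\overline{\alpha}$ tends to the scalar $t^r$ over the Banach algebra $E\otimes_{\Qp}\BB_{\cris}^+$. After shrinking $\mathcal{W}$, we thus have $\det\alpha \in B^\times$. It follows that
\[
V_N\otimes_{\Qp}\BB_{\cris} = D_{0,B}\otimes_{\Qp}\BB_{\cris}, \qquad V_N\otimes_{\Qp}\BB_{\dR}^+ = \gamma\Lambda_{0,B}.
\]

The first equality respects $G_X$ and $\varphi$. So $V_N$ is crystalline and (1) holds. By the second, the filtration of $V_N\otimes_{\Qp}\cO\BB_{\dR}$ is the image under $\gamma$ of the tensor product filtration of $D_{0,B}\otimes_{\Qp}\cO\BB_{\dR}$. The latter filtration is preserved by $g^{-1}\gamma = \exp(\sum_j([f_j]-f_j)N_j)$ and by its inverse. So we may replace $\gamma$ by $g$, and taking $G_X$-invariants gives (2).
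\end{proof}

The next lemma provides representations $V_0$ to start from.

\begin{lem} \label{lem:induced}
Let $a_0,\ldots,a_{n-1} \geq 0$ be integers and put $b = \sum_i a_ip^i$. Assume that $b, pb, \ldots, p^{n-1}b$ are distinct modulo $p^n-1$, and that $E$ contains the unramified extension $L/\Qp$ of degree $n$. Then there is a crystalline $E$-representation $V_0$ of $G_{\Qp}$ with weights $a_0,\ldots,a_{n-1}$ and absolutely irreducible reduction, such that $\varphi^n$ acts on $D_{\cris}(V_0)$ by a scalar.
\end{lem}

\begin{proof}
Let $\chi_i\colon G_L \rightarrow \cO_L^\times$ be the $i$-th Frobenius conjugate of a Lubin--Tate character. Take for $V_0$ the induction of $\chi = \prod_i\chi_i^{a_i}$. Then $D_{\cris}(V_0) = D_{\cris}(\chi)$ is free of rank one over $L\otimes_{\Qp}E$, so $\varphi^n$ acts by an element of $E$. On inertia, the reduction of $\chi$ is the $b$-th power of a fundamental character of level $n$. Its $n$ conjugates are distinct, so its induction is absolutely irreducible.
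\end{proof}

\section{Singularities over the torus} \label{sec:torus}

We first obtain an obstruction from Griffiths transversality and the residue of $dT_1/T_1$.

\begin{prop} \label{prop:rank-three}
Let $V_0$ be given by Lemma~\ref{lem:induced} for $(a_0,a_1,a_2) = (0,1,2)$, and view it as a representation of $G_X$. Then $\Dcr_{V_0}$ is not formally smooth.
\end{prop}

\begin{proof}
The lemma applies because $p^2+p+1$ does not divide $b = p+2p^2$. Let $v_a$ be a basis of $M_a$, with dual basis $v_a^*$, and write $T = T_1$. Over $E[\epsilon]/(\epsilon^2)$, apply Proposition~\ref{prop:construction} with
\[
f_1 = T, \quad f_2 = T^{-1}, \quad N_1 = \epsilon\, v_0^*\otimes v_1, \quad N_2 = \epsilon\, v_1^*\otimes v_2.
\]
We obtain a crystalline deformation of $V_0$ in which $\Fil^0$ is spanned by $v_0+\epsilon Tv_1$, and $\Fil^{-1}$ is the kernel of $v_2^*-\epsilon T^{-1}v_1^*$.

Suppose that it lifts to a crystalline deformation $V'$ over $E[\epsilon]/(\epsilon^3)$. By Lemma~\ref{lem:coefficients}, $D(V')$ and its graded pieces are free over $E[\epsilon]/(\epsilon^3)\otimes_{\Qp}R[p^{-1}]$. Lift the basis $(v_a)$, and let $\varphi_0$ be the matrix of Frobenius on $D_0$. In this basis, $\nabla = d+\epsilon^2\omega$ and Frobenius has matrix $(1+\epsilon^2h)\varphi_0$. Here $\omega$ is a matrix of $1$-forms and $h$ a matrix of functions. Horizontality of Frobenius reads
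\[
dh+\omega = \varphi_0\,\varphi^*(\omega)\,\varphi_0^{-1}.
\]

For a $1$-form $\sum_i u_i\,dT_i/T_i$, let $\Res$ denote the constant term of $u_1$. It kills exact forms, and $\Res\circ\,\varphi^* = p\Res$. Hence $\Res\omega = p\,\varphi_0(\Res\omega)\varphi_0^{-1}$. Since $\varphi_0^3$ is a scalar, we get $\Res\omega = p^3\Res\omega$, and so $\Res\omega = 0$.

Now $\Fil^0D(V')$ is spanned by an element $v = v_0+\epsilon Tv_1+\epsilon^2w$, and $\Fil^{-1}D(V')$ is the kernel of a linear form $\lambda = v_2^*-\epsilon T^{-1}v_1^*+\epsilon^2\mu$. By Griffiths transversality,
\[
0 = \lambda(\nabla v) = \epsilon^2\Bigl(-\frac{dT}{T}+d\bigl(v_2^*(w)\bigr)+v_2^*(\omega v_0)\Bigr).
\]
Applying $\Res$ gives $-1=0$, a contradiction.
\end{proof}

Next, let $1 \leq e \leq d$ and $S = E[x_1,\ldots,x_e]$. Let $H$ be the Hilbert scheme of $\mathbf{P}_E^{e-1}$ for a polynomial $P$, and fix $m \geq 1$ at least equal to the Gotzmann number of $P$. By Gotzmann's theorem (\cite{gotzmann}; see \cite[\S 4]{haiman-sturmfels}), $H(B)$ is the set of pairs of submodules $I_a \subset S_a\otimes_EB$, for $a = m,m+1$, such that $S_1I_m \subset I_{m+1}$ and the quotients are locally free of rank $P(a)$. Equivalently, for $B \in \Art_E$, it is the set of graded quotients $M = \bigoplus_a M_a$ of $S\otimes_EB$ whose pieces are free over $B$ with
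\begin{equation} \label{eq:hilbert}
\operatorname{rank} M_a =
\begin{cases}
\dim_E S_a & \text{if } a<m,\\
P(a) & \text{if } a=m,m+1,\\
0 & \text{if } a>m+1.
\end{cases}
\end{equation}
For $y \in H(E)$, let $\widehat{H}_y(B)$ be the set of points of $H(B)$ lifting $y$.

\begin{prop} \label{prop:retract}
After enlarging $E$, there are a crystalline $E$-representation $V$ of $G_X$, with nonnegative weights and absolutely irreducible reduction, and natural transformations
\[
\widehat{H}_y \rightarrow \Dcr_V \rightarrow \widehat{H}_y
\]
whose composite is the identity.
\end{prop}

\begin{proof}
Let $M$ be the graded module corresponding to $y$, and put $n = 1+\dim_EM$. Let $a_1,\ldots,a_{n-1}$ be the degrees of a homogeneous basis of $M$. Choose $a_0 \geq m+3$ such that $\sum_ia_ip^i \equiv 1$ modulo $p^n-1$. Lemma~\ref{lem:induced} gives a representation $V_0$. We identify the graded space $D_0$ with the direct sum of $M$ and a line in degree $a_0$. We use Proposition~\ref{prop:construction} with $f_j = T_j$. Extend the action of the $x_j$ on $M$ by zero on the extra line, and choose $c$ so large that $\overline{N} = (p^cx_1,\ldots,p^cx_e)$ lies in $\mathcal{W}$. Put $V = V_{\overline{N}}$.

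To define the first map, lift the basis of $M$ to a homogeneous basis of the universal quotient over the completed local ring of $H$ at $y$. A point of $\widehat{H}_y(B)$ then gives commuting operators $x_j$ of degree one on $M\otimes_EB$. Extend them by zero, and send the point to $V_N$ for $N = (p^cx_j)_j$. By Proposition~\ref{prop:construction}(3), this is a deformation of $V$, natural in $B$.

To define the second map, let $V_B \in \Dcr_V(B)$. Let $M_a(V_B)$ be the fiber of $\gr^{-a}D(V_B)$ at the point $T_1 = \cdots = T_d = 1$. By Lemma~\ref{lem:coefficients}, it is free over $B$ and compatible with base change. Its rank is given by (\ref{eq:hilbert}) for $0 \leq a \leq m+2$. By Griffiths transversality, $\nabla_{\partial/\partial T_j}$ induces linear maps $M_a(V_B) \rightarrow M_{a+1}(V_B)$. They commute because $\nabla$ is integrable. Letting $x_j$ act by these maps makes
\[
M(V_B) = \bigoplus_{a=0}^{m+1}M_a(V_B)
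\]
a graded $S\otimes_EB$-module.

We compute this module when $V_B = V_N$. For $g = \exp(\sum_jT_jN_j)$ and $v \in D_0\otimes_EB$, we have $\nabla_{\partial/\partial T_j}(gv) = gN_jv$. Hence $M(V_N)$ is $M\otimes_EB$ with $x_j$ acting by $N_j$. Multiplying degree $a$ by $p^{-ca}$ identifies it with the module we started from.

In particular $M(V) \cong M$. By Nakayama's lemma, every $M(V_B)$ is then generated by its part of degree zero, which is free of rank one. So $M(V_B)$ is isomorphic to the quotient of $S\otimes_EB$ by its annihilator, and this quotient is a point of $\widehat{H}_y(B)$. This defines the second map. The computation above shows that the composite is the identity.
\end{proof}

Together, the two propositions prove the following.

\begin{thm} \label{thm:torus}
Let $\mathfrak{X}$ be the formal torus of dimension $d \geq 1$ over $\Zp$, and allow $E$ to be enlarged.
\begin{enumerate}
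\item For $r=2$, there is an absolutely irreducible $\overline{V}$ of rank $3$ such that the generic fiber of $\Rcr$ is not formally smooth.
\item For every $E$-point $y$ of a Hilbert scheme $H$ of $\mathbf{P}^{e-1}_E$ with $1 \leq e \leq d$, there are an absolutely irreducible $\overline{V}$, an integer $r$ and a continuous map $x\colon \Rcr \rightarrow E$ such that $\widehat{H}_y$ is a retract of $\Dcr_{V_x}$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:moon}, the representations in Propositions~\ref{prop:rank-three} and \ref{prop:retract} define points of $\Rcr$, for $r=2$ and $r = a_0$ respectively. Lemma~\ref{lem:points} identifies their deformation functors with the formal neighborhoods of these points.
\end{proof}

\end{document}
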